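\documentclass[aps,prb]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Quasiparticle band of one hole in the high-dimensional $t-J_z-J_\perp$ model, up to the isotropic point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dispersion of a hole in an antiferromagnet is often obtained by solving for a string in the Ising background, treating $J_\perp$ to first order, and setting $J_\perp=J_z$ at the end. We show that on hypercubic lattices of large coordination number $z$ the problem can be solved without expanding in $J_\perp$ or in the hopping. We construct a string operator on the exact spin background and derive an effective Hamiltonian for all low-energy one-hole states. Its error is proved to be at most $z^{-1/2+\varepsilon}$, uniformly in the volume and for all $0\le J_\perp\le J_z$, including the gapless isotropic point. The spin fluctuations multiply the first link of the string by a momentum-dependent factor. The dispersion and spectral weight follow in closed form, and no one-hole state lies below the band by more than the error. In a weak staggered field the peak near the bottom of the band is an isolated pole.
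\end{abstract}

\maketitle

\section{Introduction}

One hole in a spin-$1/2$ antiferromagnet is the simplest doped Mott insulator, and it has long served as a test for theories of the cuprate superconductors. For the $t-J$ model on the square lattice, exact diagonalization and Monte Carlo calculations\cite{dago,qmc} agree on three points: (i) The hole spectrum has a sharp peak at its lower edge. (ii) The peak disperses on the scale $J$, with its minimum on the boundary of the antiferromagnetic Brillouin zone (AFBZ). (iii) Its weight decreases with $J/t$ and depends strongly on the momentum.

The usual explanation is that the hole is tied to a string of overturned spins,\cite{string} whose far end is moved by the transverse exchange. Gan and Hedeg\aa{}rd\cite{gan} turned this picture into an effective Hamiltonian. They solved the $t-J_z$ model in a Bethe lattice approximation, included $J_\perp$ to first order, and conjectured that the quasiparticle survives the continuation to $J_\perp=J_z$, where the spin waves become gapless. The self-consistent Born approximation\cite{scba} and the later parton theories\cite{parton} also reproduce the numerical results well. None of these treatments comes with an error bound, and it has been argued that the quasiparticle weight of the isotropic model actually vanishes.\cite{weng} An exact one-hole eigenstate is known at the supersymmetric point $J=2t$.\cite{sorella}

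The string picture becomes exact in high dimensions.\cite{metzner,strack} In the existing $d=\infty$ solutions,\cite{strack,schiller,logan} the spin background at zero temperature is the classical N\'eel state. Then $J_\perp$ drops out, and the hole has no dispersion unless a further hopping term is added. This is correct for a typical momentum, where $\gamma_{\bf k}=d^{-1}\sum_i\cos k_i$ is small. It is not correct along lines such as the zone diagonal, where $\gamma_{\bf k}$ is of order one and the small fluctuations on the $z=2d$ bonds add coherently.

In this paper we solve the large-$z$ problem for all momenta, starting from the exact ground state of the undoped magnet. Measure energies in units of the cost of one overturned spin, and put $\tau=t\sqrt z$ and $\lambda=zJ_\perp/2$. For any fixed $\tau$ and all $J_\perp\le J_z$ we prove the following, with errors of order $z^{-1/2+\varepsilon}$: (i) The low-energy one-hole states are described by the undoped magnet plus a string whose first link is multiplied by $(1-\kappa\gamma_{\bf k}^2)^{1/2}$, where $\kappa=\lambda-\lambda^2/4$. (ii) The Green function is a ratio of Bessel functions, with a dispersing peak of nonzero weight. (iii) The minimum of this band is the one-hole ground state energy, whatever the total spin. In addition, (iv) near the minimum the peak is an isolated pole as soon as a staggered field exceeds the error. Thus the continuation proposed in Ref.~\cite{gan} holds in this limit, and we obtain it to all orders in $J_\perp$. To our knowledge, the momentum-dependent solution and the error bounds are both new. They do not settle the case $d=2$.

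Our approach needs neither a spin gap nor the spin wave approximation. Reflection positivity shows that a state of low energy has few magnons near any given site. On such states, the part of the hopping which raises the magnetic energy is nearly an isometry, and its powers can be used to define the string length.

In Sec.~\ref{sec2} we establish these facts and derive the effective Hamiltonian. Section~\ref{sec3} contains the dispersion and the spectral weight, and Sec.~\ref{sec4} our conclusions.

\section{String description at large coordination number}
\label{sec2}

\subsection{The model and the power counting}

On a periodic hypercubic lattice $\Lambda$ with even side, we consider
\begin{equation}
H=-t\sum_{\langle xy\rangle,\sigma}(\tilde c^\dagger_{x\sigma}\tilde c_{y\sigma}+{\rm h.c.})
+\sum_{\langle xy\rangle}\Big[J_zS^z_xS^z_y+\frac{J_\perp}{2}(S^+_xS^-_y+S^-_xS^+_y)\Big]
-h\sum_x(-1)^xS^z_x ,
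\end{equation}
where the tilde excludes double occupancy. The energy unit is fixed by $zJ_z/2+h=1$. With $\mu=zJ_z/2=1-h$, the parameter range is
\begin{equation}
0<h\le\tfrac12,\qquad 0\le\lambda\le\mu,\qquad 0\le\tau\le\tau_0 , \label{range}
\end{equation}
where $\tau_0$ is arbitrary. The field selects the N\'eel axis. Our bounds are uniform in $h$, so it may be removed after the thermodynamic limit. The symbol $C$ denotes constants depending at most on $\tau_0$.

Let $b_x=S^+_x$ on even sites, $b_x=S^-_x$ on odd sites, and $n_x=b^\dagger_xb_x$. The undoped Hamiltonian, measured from its ground state energy $E_0$, is
\begin{equation}
K=\sum_xn_x-\frac{2\mu}{z}\sum_{\langle xy\rangle}n_xn_y
+\frac{\lambda}{z}\sum_{\langle xy\rangle}(b_xb_y+b^\dagger_xb^\dagger_y)+{\rm const}\ \ge0 .
\end{equation}
We take a ground state $\Omega$ with definite total $S^z$. Let $A$ be the matrix which averages over nearest neighbors, with eigenvalues $\gamma_{\bf k}$, and define
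\begin{equation}
N_x=(An)_x,\qquad B_x=(Ab)_x,\qquad D_x=(A^2b)_x .
\end{equation}
A bar denotes the average over $\Lambda$. Note that $A^2(x,x)=1/z$, and that $A^2(x,y)$ equals $1/z^2$ or $2/z^2$ if $x$ and $y$ are two steps apart.

A one-hole state is a family $\psi=(\psi_x)$ of spin states labeled by the position of the hole. At that position we keep a dummy spin with $n_x=0$. For site operators $X_x$ we write $\hat X=\sum_x|x\rangle\langle x|\otimes X_x$, so the physical states form the range of $\Pi=1-\hat n$. Let $\Gamma$ be the matrix $A$ acting on the position of the hole alone. It commutes with $K$. A hop either removes an overturned spin at the new position or creates one at the old position, and the $z$ bonds at the hole are absent. Hence $H_1=H-E_0-\frac12$ is the restriction to physical states of $K+Y$, where
\begin{equation}
Y=\tau(T\Pi+\Pi T^\dagger)-\mu\hat N-\lambda(\hat b\hat B+\hat b^\dagger\hat B^\dagger),
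\qquad T=\sqrt z\,\hat b\,\Gamma . \label{Y}
\end{equation}
The operator $K+Y$ commutes with $\Pi$. Removing an electron of momentum ${\bf k}$ produces the unit vector
\begin{equation}
\psi_{\bf k}=(c_{{\bf k}\uparrow}+c_{{\bf k}\downarrow})\Omega=(\Pi+\hat b)\varphi_{\bf k},
\qquad
\varphi_{\bf k}=|\Lambda|^{-1/2}\sum_xe^{-i{\bf k}\cdot x}|x\rangle\otimes\Omega .
\end{equation}
Its two terms have different total $S^z$, so its spectral measure is the spin-summed spectral function.

The hopping term has norm of order $\sqrt z$, and we must estimate operators on low-energy states only. Let $P_E$ project onto $K\le E$. We write $X\prec z^p$, or $X=O_\prec(z^p)$, if for every $\varepsilon>0$ there are $\delta>0$ and $d_0$ such that
\begin{equation}
\|P_{z^\delta}XP_{z^\delta}\|\le z^{p+\varepsilon}
\end{equation}
for $d\ge d_0$ and all sufficiently large $\Lambda$. Here $\delta$ and $d_0$ may depend only on $\varepsilon$ and $\tau_0$, while the required size of $\Lambda$ may also depend on $d$, $\lambda$ and $h$. We write $X\approx X'$ if $X-X'\prec z^{-1/2}$.

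These bounds can be multiplied, because local operators transfer little energy.\cite{akl} Indeed, $K$ is a sum of bond and site terms whose norms add up to at most one at each site. If $X$ acts on $r$ sites, its $j$th commutator with $K$ therefore has norm at most $2^jr(r+1)\cdots(r+j-1)\|X\|$. Summing the series gives $\|e^{K/4}Xe^{-K/4}\|\le2^r\|X\|$, and so
\begin{equation}
\|(1-P_{E'})XP_E\|\le2^re^{-(E'-E)/4}\|X\| . \label{transfer}
\end{equation}
The operators to be multiplied below are built from polynomially many (in $z$) such terms, their lattice averages, and bounded functions of $\Gamma$. Each of them raises the energy by more than $z^\delta$ only with an amplitude smaller than any power of $z$. We call such amplitudes negligible. Consequently the left projection in the definition of $\prec$ may be dropped, and $X\prec z^p$, $X'\prec z^q$ imply $XX'\prec z^{p+q}$.

We also use the following elementary fact. If $M_1\ge c+\Delta$ and $M_2\le c$ are self-adjoint, then
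\begin{equation}
M_1X-XM_2=R\quad\Longrightarrow\quad\|X\|\le\|R\|/\Delta , \label{syl}
\end{equation}
since $X=\int_0^\infty e^{-sM_1}Re^{sM_2}ds$.

\subsection{Rigidity of the N\'eel background}

Write $b=s^{(1)}+is^{(2)}$ and $n=\frac12-s^{(3)}$. Up to a constant,
\begin{equation}
K=-\frac2z\sum_{\langle xy\rangle}\Big(\mu s^{(3)}_xs^{(3)}_y+\lambda s^{(2)}_xs^{(2)}_y-\lambda s^{(1)}_xs^{(1)}_y\Big)-h\sum_xs^{(3)}_x .
\end{equation}
After a rotation exchanging the labels 1 and 2, this is the reflection positive form of Dyson, Lieb, and Simon.\cite{dls} The field term is real and on-site, and does not affect their argument. Gaussian domination\cite{dls,kls} states that the ground state energy is not lowered if, for $a=2$ or $3$, the bond terms $(s^{(a)}_x-s^{(a)}_y)^2$ are replaced by $(s^{(a)}_x-s^{(a)}_y-\phi_x+\phi_y)^2$ with real $\phi$. Put $j_2=\lambda$, $j_3=\mu$ and $f=2j_a(1-A)\phi$. Expanding the square gives, for every real $f$ with zero sum,
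\begin{equation}
\pm\sum_xf_xs^{(a)}_x\le K+\frac{1}{4j_a}\big(f,(1-A)^{-1}f\big) . \label{gd}
\end{equation}

We use multiples of $f=A^q\delta_x-1/|\Lambda|$ with $q=1,2$. For large $\Lambda$ the quadratic form tends to the zone average of $\gamma^{2q}/(1-\gamma)$, which is at most $Cz^{-q}$. This follows from the Schwarz inequality: the average of $\gamma^{4q}$ is $O(z^{-2q})$, while that of $(1-\gamma)^{-2}$ is finite for $d=5$ and decreases with $d$ by convexity. Optimizing the multiple, we obtain
\begin{equation}
(A^qs^{(3)})_x-\bar s^{(3)}\prec z^{-q/2},\qquad
\sqrt\lambda\,\big[(A^2s^{(2)})_x-\bar s^{(2)}\big]\prec z^{-1}. \label{ir}
\end{equation}
These bounds also hold in zero field. It remains to control the lattice averages.

Let $m$ be the spontaneous staggered magnetization of the exchange term, defined with a field which is removed after the thermodynamic limit. Let $\sigma^2$ be the lower limit of $\langle(\bar s^{(3)})^2\rangle$ in a spin-flip symmetric ground state at zero field. It is known that $m\ge\sigma$ in general,\cite{khl} and that $m\ge\sqrt3\,\sigma$ for isotropic exchange.\cite{koma} By Eq.~(\ref{ir}), the site average of $\langle(As^{(3)})_x^2\rangle$ exceeds $\langle(\bar s^{(3)})^2\rangle$ only by $O_\prec(1/z)$.

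Consider first isotropic exchange, for which the ground state is a singlet. If $\ell$ is the total spin of the $z$ neighbors of $x$, then $\sum_{y\sim x}\vec S_x\cdot\vec S_y\ge-(\ell+1)/2$, as in Anderson's bound.\cite{anderson} The N\'eel trial state shows that the expectation of the left side is at most $-z/4$. Hence $\langle\ell\rangle\ge z/2-1$, and $\langle(As^{(3)})_x^2\rangle\ge\frac13(\frac14-\frac1{2z})$. This gives $\frac12-m_{\rm iso}\prec1/z$.

For $\lambda<\mu$, write the exchange term as $\lambda H_{\rm iso}+(\mu-\lambda)H_I$, where $H_{\rm iso}$ is the exchange term at $\lambda=\mu=1$ and
\[
H_I=z^{-1}\sum_{\langle xy\rangle}(n_x-n_y)^2\le\sum_xn_x .
\]
Take as a trial state the isotropic ground state in an infinitesimal field. It minimizes $H_{\rm iso}$ per site, so the true ground state must have $\langle H_I\rangle/|\Lambda|\le\frac12-m_{\rm iso}+o(1)$. The fraction $\rho$ of bonds with $n_x\ne n_y$ is twice the left side, and the site average of $\langle(As^{(3)})_x^2\rangle$ is at least $\frac14-\rho$. Thus $\frac12-m\prec1/z$ for every anisotropy.

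The ground state energy per site of the exchange term plus $h\sum_xn_x$ is concave in $h$, with initial slope $\frac12-m$. Bounding the exchange term by its minimum, we find
\[
\bar n\le\frac{K}{h|\Lambda|}+\frac12-m+o(1)\qquad(|\Lambda|\to\infty).
\]
Together with Eq.~(\ref{gd}), this gives $z(A^2n)_x\le CK+z^\varepsilon$ for any $\varepsilon>0$, once $d$ and $\Lambda$ are large.

To pass to the first shell, note that no two neighbors of $x$ share a bond. The terms of $K$ containing a neighbor $y$ add up to
\[
v_y=n_y(1-2\mu N_y)+\lambda(b_yB_y+b^\dagger_yB^\dagger_y).
\]
The rest of $K$ is nonnegative, because every $v_y$ has zero expectation when all these neighbors are put in the state $n_y=0$. So $K\ge\sum_{y\sim x}v_y$. Completing the square and using $B_yB_y^\dagger\le N_y+1/z$, we have $v_y\ge\frac12n_y-4N_y-2/z$. Therefore $zN_x\le2K+8z(A^2n)_x+4$. Since also $B_x^\dagger B_x\le N_x$, we arrive at
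\begin{equation}
zN_x\le CK+z^\varepsilon,\qquad N_x\prec z^{-1},\qquad(A^2n)_x\prec z^{-1},\qquad B_x\prec z^{-1/2}. \label{N}
\end{equation}
The first inequality holds on the whole Hilbert space.

The transverse average is controlled by the equation of motion
\begin{equation}
[K,b_x]=-b_x-\lambda B^\dagger_x+r_x,\qquad r_x=2\mu N_xb_x+2\lambda n_xB_x^\dagger . \label{eom}
\end{equation}
For $X=\sum_xs^{(1)}_x$ it gives
\[
i[K,X]=\sum_x\big[1-\lambda-2(\mu-\lambda)N_x\big]s^{(2)}_x .
\]
Now $e^{i\theta X}Ke^{-i\theta X}\ge0$ for all real $\theta$, and $\|[X,[X,K]]\|\le C|\Lambda|$. Hence $|\langle[K,X]\rangle|\le C(|\Lambda|\langle K\rangle)^{1/2}$ in any state. We divide by $(1-\lambda)|\Lambda|$ and use $1-\lambda\ge h>0$, $\mu-\lambda\le1-\lambda$ and Eq.~(\ref{N}). The result is $\bar s^{(2)}\prec1/z$. A rotation of all physical spins by $\pi/2$ about the N\'eel axis commutes with $K$ and turns $s^{(2)}$ into $\pm s^{(1)}$ on each sublattice. Since $A^2\delta_x$ is supported on one sublattice, Eq.~(\ref{ir}) yields
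\begin{equation}
\lambda D_x\prec z^{-1}. \label{D}
\end{equation}

\subsection{Construction of the string operator}

We first dress the overturned spin. By the Schwarz inequality, the matrix element of $z^{-1}\sum_{y\sim x}n_yB_y^\dagger$ between $\psi'$ and $\psi$ is at most $\langle\psi',N_x\psi'\rangle^{1/2}\max_y\|B^\dagger_y\psi\|$. Hence $(Ar)_x\prec1/z$. Equations (\ref{eom}) and (\ref{D}) then give
\begin{equation}
[K,B_x^\dagger]=B_x^\dagger+O_\prec(1/z). \label{KB}
\end{equation}
It follows that $a_x=b_x+\frac\lambda2B^\dagger_x$ lowers the energy by one unit:
\begin{equation}
[K,a_x]=-a_x+R_x,\qquad R_x=2\lambda B_x^\dagger n_x+O_\prec(1/z). \label{Ka}
\end{equation}
Its commutators obey
\begin{equation}
\|[a_x,a_y^\dagger]\|\le\delta_{xy}+\tfrac14A^2(x,y). \label{comm}
\end{equation}

Let $U_y$ consist of $y$ and the sites two steps away from it, so that $|U_y|\le z^2$. The central estimate is
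\begin{equation}
\sum_{w\in U_y}a^\dagger_wa_w\prec1 . \label{count}
\end{equation}
The idea, as in Buchholz's bounds on particle counters,\cite{buchholz} is that an operator which lowers the energy can be applied only a limited number of times.

Let ${\bf a}$ and ${\bf R}$ be the columns with entries $a_w$ and $R_w$, $w\in U_y$. Equation (\ref{N}) gives $\sum_{w\in U_y}n_w\le z^2(A^2n)_y\prec z$. Therefore ${\bf a}^\dagger{\bf a}\prec z$, and ${\bf R}\prec1$ by Eq.~(\ref{Ka}). Commuting the two middle factors of $({\bf a}^\dagger{\bf a})^2$ with Eq.~(\ref{comm}), and using the Schwarz inequality, we find
\[
\|{\bf a}^\dagger{\bf a}\psi\|^2\le\|{\bf a}{\bf a}\psi\|^2+2\|{\bf a}\psi\|^2,
\qquad\|{\bf a}{\bf a}\psi\|^2=\sum_{w,w'}\|a_wa_{w'}\psi\|^2 .
\]
Put $\nu(E)=\|{\bf a}P_E\|^2$, and let $\psi=P_E\psi$ be a unit vector attaining this norm. The last inequality implies $\|{\bf a}{\bf a}\psi\|\ge\nu(E)-2$. On the other hand, Eqs.~(\ref{syl}) and (\ref{Ka}) give $\|(1-P_{E-1/2}){\bf a}P_E\|\le2\|{\bf R}P_E\|$.

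Suppose that ${\bf a}^\dagger{\bf a}\prec z^p$ for some $p>0$. Splitting ${\bf a}\psi$ at the energy $E-\frac12$, we obtain for $E\le z^\delta$, with $\delta$ small,
\[
\nu(E)-2\le\big[\nu(E)\,\nu(E-\tfrac12)\big]^{1/2}+z^{p/2+\varepsilon}.
\]
Thus $\nu(E)\le\nu(E-\frac12)+Cz^{p/2+\varepsilon}$. Since $\nu$ vanishes at negative energies, summation gives ${\bf a}^\dagger{\bf a}\prec z^{p/2}$. Starting from $p=1$, we can halve the exponent any fixed number of times. This proves Eq.~(\ref{count}).

We also need the two first-shell sums
\begin{equation}
\sum_{x\sim y}a_x^\dagger a_x\prec1,\qquad\sum_{x\sim y}B_x^\dagger B_x\prec z^{-1}. \label{shell}
\end{equation}
The first follows from Eq.~(\ref{N}). For the second, write $B_x=(Aa)_x-\frac\lambda2D^\dagger_x$. The matrix $A^2$ restricted to the neighbors of $y$ has row sums at most $3/z$. Hence $\sum_{x\sim y}(Aa)_x^\dagger(Aa)_x\le(3/z)\,{\bf a}^\dagger{\bf a}$, and Eqs.~(\ref{D}) and (\ref{count}) apply.

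We now include the hole. In what follows, $\psi$ and $\psi'$ are unit vectors of low energy. The Schwarz inequality gives $T^\dagger T\le z\hat N$, so $T\prec1$ and $\hat n\Gamma=z^{-1/2}\hat b^\dagger T\approx0$. It also gives
\[
|\langle\psi',\hat b\Gamma\hat b^\dagger\psi\rangle|\le z^{-1}\sum_{x\sim y}\|b_y\psi'_x\|\,\|b_x\psi_y\|\prec z^{-1},
\]
where the sum runs over ordered pairs. Hence $T\hat n\approx0$, and Eq.~(\ref{Y}) reduces to $Y\approx\tau(T+T^\dagger)$. Moreover $[K,\hat n]=\lambda(\hat b\hat B-\hat b^\dagger\hat B^\dagger)\approx0$.

Define
\begin{equation}
\beta=\sqrt z\,\hat B,\qquad\alpha=\sqrt z\,\hat a\,\Gamma=T+\tfrac\lambda2\beta^\dagger\Gamma .
\end{equation}
Both are $\prec1$. They satisfy
\begin{equation}
[K,\beta]\approx-\beta,\quad[K,\alpha]\approx-\alpha,\quad\beta\Gamma\approx0,\quad\alpha\Gamma\approx0,\quad
\alpha\beta^\dagger\approx\Gamma,\quad\alpha\alpha^\dagger\approx\Pi . \label{six}
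\end{equation}
The first relation is Eq.~(\ref{KB}). The second follows from Eq.~(\ref{Ka}), since $\sqrt z\,\hat B^\dagger\hat n\Gamma=\hat B^\dagger\hat b^\dagger T\approx0$. The third follows from Eq.~(\ref{shell}) and
\[
\|\beta\Gamma\psi\|^2\le\sum_y\sum_{x\sim y}\|B_x\psi_y\|^2 .
\]

For the fourth, write $\Gamma^2=1/z+\Gamma'$. The matrix $\Gamma'$ has row sums below one and entries at most $2/z^2$. Its contribution is bounded by
\[
z\|\hat a\Gamma'\psi\|^2\le\frac2z\sum_y\sum_{x\in U_y}\|a_x\psi_y\|^2\prec z^{-1},
\]
and the diagonal part contributes $z^{-1/2}\hat a$.

For the fifth, we use $[a_x,B_y^\dagger]=(1-2n_x)/z$ for neighboring sites, which gives
\[
\alpha\beta^\dagger=(1-2\hat n)\Gamma+\sum_{x\sim y}|x\rangle\langle y|\otimes B^\dagger_ya_x .
\]
The matrix elements of the last term are at most $\sum_{x\sim y}\|B_y\psi'_x\|\,\|a_x\psi_y\|$, which is $\prec z^{-1/2}$ by Eq.~(\ref{shell}).

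Finally, $\alpha\alpha^\dagger=\hat a\hat a^\dagger+z\hat a\Gamma'\hat a^\dagger$, and $\hat a\hat a^\dagger\approx\Pi$. In the second term we interchange $a_x$ and $a_y^\dagger$. By Eq.~(\ref{comm}), the commutators contribute an operator of norm at most $1/z$. The remainder has matrix elements at most $(2/z)\sum_y\sum_{x\in U_y}\|a_y\psi'_x\|\,\|a_x\psi_y\|$, which is $\prec1/z$ by Eq.~(\ref{count}). This establishes Eq.~(\ref{six}).

The string operator $S$ is defined by
\begin{equation}
S^\dagger=\alpha-\tfrac\lambda2\Gamma\beta=T+\tfrac\lambda2(\beta^\dagger\Gamma-\Gamma\beta).
\end{equation}
The terms added to $T$ cancel in $S+S^\dagger$. Since $\beta\beta^\dagger\approx\beta^\dagger\beta+1$, we have $\Gamma\beta\beta^\dagger\Gamma\approx\Gamma^2$. Equation (\ref{six}) therefore gives
\begin{equation}
Y\approx\tau(S+S^\dagger),\qquad[K,S]\approx S,\qquad\Gamma S\approx0,\qquad
S^\dagger S\approx\Pi-\kappa\Gamma^2, \label{alg}
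\end{equation}
with $\kappa=\lambda-\lambda^2/4$. We also have $\Pi S\approx S\Pi\approx S$, because $\hat nT=0$, $T\hat n\approx0$, $\hat n\Gamma\approx0$, and $\hat n$ commutes with $\beta$.

The relation $\Gamma S\approx0$ has a simple meaning. Once a string has been created, the hole cannot be displaced coherently without it. For this reason the momentum will enter only through the first link.

\subsection{Derivation of the effective Hamiltonian}

Put $g=1-\kappa\Gamma^2$, which lies between $\frac14$ and $1$, and define
\begin{equation}
V=Sg^{-1/2},\qquad F=\Pi-VV^\dagger .
\end{equation}
The operators $g^{\pm1/2}-1$ are bounded multiples of $\Gamma$. Thus Eq.~(\ref{alg}) implies
\begin{equation}
\begin{gathered}
V^\dagger V\approx\Pi,\quad\Pi V\approx V\Pi\approx V,\quad[K,V]\approx V,\quad g^{1/2}V\approx V,\\
F^2\approx F,\quad FV\approx0,\quad[K,F]\approx0,\quad[g^{1/2},F]\approx0,\\
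Y\approx\tau(Vg^{1/2}+g^{1/2}V^\dagger).
\end{gathered}\label{rel}
\end{equation}
So $V$ is nearly an isometry, and $F$ nearly projects onto the states without a string. Following the Wold decomposition of an exact isometry,\cite{wold} we extract the component with string length $l$ by
\begin{equation}
W_l=F(V^\dagger)^l\quad(0\le l<M),\qquad W_l=0\quad{\rm otherwise},
\end{equation}
and put $W\psi=\sum_lW_l\psi\otimes|l\rangle$.

The number of factors here grows with $z$, so we count the errors explicitly. Choose $\delta\le\varepsilon$ so small that all relations (\ref{rel}) hold with error $\eta_0=z^{-1/2+\varepsilon}$ for $K\le z^{3\delta}$. Let $E=z^\delta$ and $M=\lceil3E\rceil$. In the definition of $W_l$, insert $P_{z^{3\delta}}$ on both sides of every factor. The truncated $V$ has norm at most $1+\eta_0$, so its first $M$ powers are bounded by a constant. Starting from $K\le E$, each factor adds at most $E$ to the energy, up to negligible terms. The cutoff $z^{3\delta}$ is then never reached, and the insertions have a negligible effect.

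On the range of $P_E$ we have
\[
(K+l)(V^\dagger)^l-(V^\dagger)^lK=O(M\eta_0).
\]
By Eq.~(\ref{syl}), $(V^\dagger)^lP_E=O(M\eta_0)$ for $l=M-1$ and $l=M$. The truncation at $M$ is therefore harmless. Since $F^2\approx\Pi-V\Pi V^\dagger$, the sum $\sum_lW_l^\dagger W_l$ telescopes, and
\begin{equation}
P_E(W^\dagger W-\Pi)P_E=O(M\eta_0). \label{iso}
\end{equation}
Next, Eq.~(\ref{rel}) gives on the same subspace, each with error $O(M\eta_0)$,
\begin{align*}
W_lK&\simeq(K+l)W_l,& W_0Y&\simeq\tau g^{1/2}W_1,\\
W_1Y&\simeq\tau(g^{1/2}W_0+W_2),& W_lY&\simeq\tau(W_{l-1}+W_{l+1})\quad(l\ge2).
\end{align*}
Summing over $l$, we obtain
\begin{equation}
\big[W(K+Y)-H_{\rm eff}W\big]P_E=O(M^2\eta_0), \label{inter}
\end{equation}
where
\begin{equation}
H_{\rm eff}=K+{\cal J}(\Gamma),\qquad
{\cal J}(\gamma)=\sum_{l\ge0}l\,|l\rangle\langle l|
+\tau\Big[\sqrt{1-\kappa\gamma^2}\,|1\rangle\langle0|+\sum_{l\ge1}|l+1\rangle\langle l|+{\rm h.c.}\Big]. \label{heff}
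\end{equation}

We must still exclude states which have a large magnetic energy but a low total energy, such as a ferromagnetic bubble around the hole. The first inequality in Eq.~(\ref{N}) gives $|\langle Y\rangle|\le C\langle K+z^{\delta/8}\rangle^{1/2}$ in every state. Hence $K+Y\ge K/2-Cz^{\delta/8}$.

Let $Q$ project onto the one-hole states with $H_1\le z^{\delta/4}$. Put $\Delta=z^{\delta/2}$, $P'_j=1-P_{j\Delta}$, $X_j=P'_jQ$ for $j\ge1$, and $X_0=Q$. Then
\[
P'_j(K+Y)P'_jX_j-X_jH_1=-P'_jYP_{j\Delta}Q .
\]
The two spectra on the left are separated by at least $\Delta/4$. On the right, Eq.~(\ref{transfer}) allows us to replace $Q$ by $X_{j-1}$ with negligible error, and $\|YP_{j\Delta}\|\le C(j\Delta)^{1/2}$. By Eq.~(\ref{syl}),
\[
\|X_j\|\le C(j/\Delta)^{1/2}\|X_{j-1}\|+\hbox{negligible terms}.
\]
Since $j$ can be any fixed number, $(1-P_E)Q$ is negligible. Because of the inserted projections, $W$, $W(K+Y)$ and $H_{\rm eff}W$ are bounded by powers of $z$. So $P_E$ may be replaced by $Q$ in Eqs.~(\ref{iso}) and (\ref{inter}).

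Lastly we locate the injected hole. As $\bar n\prec1/z$, the vectors $\psi_{\bf k}$, $\Pi\varphi_{\bf k}$ and $\varphi_{\bf k}$ agree up to $O_\prec(z^{-1/2})$. Because $K\varphi_{\bf k}=0$, the vector $(K+Y)^j\varphi_{\bf k}$ is a sum of products of $Y$ and its repeated commutators with $K$, applied to $\varphi_{\bf k}$. Its norm is $\prec1$ for each fixed $j$. Chebyshev's inequality then gives $\|(1-Q)\psi_{\bf k}\|\prec z^{-1/2}$. Furthermore $(K+1)V^\dagger\varphi_{\bf k}=O(\eta_0)$, so $V^\dagger\varphi_{\bf k}=O(\eta_0)$ and $W\varphi_{\bf k}=\varphi_{\bf k}\otimes|0\rangle+O(M\eta_0)$.

Renaming $\varepsilon$ and $\delta$, we have proved the following.

{\em For every $\varepsilon>0$ and $\tau_0$ there are $\delta>0$ and $d_0$ with this property. Let $d\ge d_0$, let the parameters satisfy (\ref{range}), and let $\Lambda$ be sufficiently large. Let $Q$ project onto the one-hole states with $H_1\le z^\delta$, and put $\eta=z^{-1/2+\varepsilon}$. Then there is a linear map $W$ such that, for every ${\bf k}$,}
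\begin{equation}
\begin{gathered}
\|Q(W^\dagger W-1)Q\|\le\eta,\qquad\|(WH_1-H_{\rm eff}W)Q\|\le\eta,\\
\|(1-Q)\psi_{\bf k}\|\le\eta,\qquad\|WQ\psi_{\bf k}-\varphi_{\bf k}\otimes|0\rangle\|\le\eta .
\end{gathered}\label{main}
\end{equation}

The map $W$ commutes with lattice translations, an odd translation being combined with a spin flip. It embeds the low-energy states in the space of $H_{\rm eff}$, and we do not claim that it is onto. In $H_{\rm eff}$ the exact spin Hamiltonian $K$ is decoupled from the string.

\section{Dispersion and spectral weight}
\label{sec3}

Equation (\ref{main}) and Duhamel's formula give the Green function at all real times $s$,
\begin{equation}
\langle\psi_{\bf k},e^{-isH_1}\psi_{\bf k}\rangle
=\langle0|e^{-is{\cal J}(\gamma_{\bf k})}|0\rangle+O\big(\eta(1+|s|)\big). \label{time}
\end{equation}
For $l\ge1$, the decaying solution of the recursion defined by ${\cal J}$ at energy $\omega$ is $(-1)^lJ_{l-\omega}(2\tau)$, where $J_\nu$ is the Bessel function. Matching at the first link and using the Bessel recurrence, we find
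\begin{equation}
G({\bf k},\omega)=\langle0|[\omega-{\cal J}(\gamma_{\bf k})]^{-1}|0\rangle
=-\frac1\tau\,\frac{J_{-\omega}(2\tau)}{J_{-\omega-1}(2\tau)+\kappa\gamma_{\bf k}^2J_{1-\omega}(2\tau)} . \label{G}
\end{equation}
For $\kappa\gamma_{\bf k}^2=0$ this is the ladder spectrum of Strack and Vollhardt.\cite{strack} The factor $1-\kappa\gamma_{\bf k}^2$ can also be obtained by a formal large-$z$ evaluation of the spin wave vertex of Ref.~\cite{scba}. Our result therefore justifies the Born approximation in this limit.

The quasiparticle energy $\omega_0(\gamma)$ is the lowest pole of Eq.~(\ref{G}). Its weight is
\begin{equation}
Z(\gamma)=\frac{J^2_{-\omega_0}(2\tau)}{J^2_{-\omega_0}(2\tau)+(1-\kappa\gamma^2)\sum_{l\ge1}J^2_{l-\omega_0}(2\tau)}>0 .
\end{equation}
Let $u_l$ be the normalized lowest eigenvector of ${\cal J}$. For $\tau>0$ it alternates in sign. By the Feynman--Hellmann formula, $\omega_0$ then increases strictly with $\kappa\gamma^2$. Thus any $J_\perp>0$ produces a band whose minimum is on the surface $\gamma_{\bf k}=0$, the boundary of the AFBZ.

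Deleting the state $l=0$ from ${\cal J}(\gamma)$ leaves ${\cal J}(0)+1$. By interlacing, $\omega_0(\gamma)$ is the only eigenvalue below $\omega_0(0)+1$. Its distance from the next eigenvalue, and its weight, have positive lower bounds on the compact parameter range.

Now approximate the indicator function of $|\omega-\omega_0|\le w$ from above and below by smooth functions varying on the scale $w$. Equation (\ref{time}) shows that, for $w$ below a constant depending on $\tau_0$,
\begin{equation}
\hbox{spectral weight of the hole in }|\omega-\omega_0(\gamma_{\bf k})|\le w
\;=\;Z(\gamma_{\bf k})+O(\eta/w). \label{peak}
\end{equation}
This is uniform in the volume and in $h$. It therefore holds for the isotropic model in zero field, where $\kappa=3/4$, in spite of the gapless spin waves.

The band minimum is also the true threshold. Since $K\ge0$, we have $H_{\rm eff}\ge\omega_0(0)$. Applying $W$ to a one-hole ground state shows that $H_1\ge\omega_0(0)-O(\eta)$. Conversely, take $|\gamma_{\bf k}|\le\eta$ and $w$ a large multiple of $\eta$ in Eq.~(\ref{peak}). The window then contains spectrum, and so
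\begin{equation}
\min{\rm spec}\,H_1=\omega_0(0)+O(\eta).
\end{equation}
The minimum is taken over all spin sectors.

A weak staggered field turns the peak into a pole. We use a theorem of Bravyi, Gosset, Liu, and Wong;\cite{bravyi} see also Rayudu and Takahashi.\cite{rayudu} In terms of Pauli matrices, it states that
\[
-\sum_{\langle xy\rangle}\sum_{a=1}^3I_a\sigma^a_x\sigma^a_y-h'\sum_x\sigma^3_x,
\qquad I_3\ge\max(|I_1|,|I_2|),\quad h'>0,
\]
has a unique ground state and a gap of at least $2h'$. Our $K$ has this form with $h'=h/2$, so its gap is at least $h$. In the momentum sector of $\varphi_{\bf k}$, all eigenvalues of $H_{\rm eff}$ other than $\omega_0(\gamma_{\bf k})$ are therefore at least $\omega_0(0)+h$.

Suppose that $h\ge z^{-1/2+2\varepsilon}$ and $\omega_0(\gamma_{\bf k})\le\omega_0(0)+h/2$. If $H_1$ had two eigenvalues below $\omega_0(0)+3h/4$ in this sector, $W$ would map their span to a two-dimensional space on which $H_{\rm eff}<\omega_0(0)+h$. This is impossible. Together with Eq.~(\ref{peak}), it shows that there is exactly one such eigenvalue. It lies at $\omega_0(\gamma_{\bf k})+O(\eta)$, has residue $Z(\gamma_{\bf k})+O(\eta/h)$, and is isolated uniformly in the volume. The exchange may be isotropic, and $\tau_0$ is arbitrary.

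We can now test the first-order theory. Let $u_l$ be the eigenvector at $\lambda=0$. Multiply its equation at $l+2$ by $u_l$, subtract $u_{l+2}$ times its equation at $l$, and sum. This gives $2\sum_lu_lu_{l+2}=-\tau u_0u_1$, and hence
\begin{equation}
\omega_0(\gamma)-\omega_0(0)=2\lambda\gamma^2\sum_{l\ge0}u_lu_{l+2}+O(\lambda^2).
\end{equation}
This is the mechanism of Ref.~\cite{gan}, in which one spin exchange changes the string length by two.

The higher orders are not small at the isotropic point. Take $\tau\to\infty$ in Eq.~(\ref{G}), after $z\to\infty$. Near its largest zero as a function of the order, $J_\nu(2\tau)$ varies on the Airy scale $\tau^{1/3}$, so it is asymptotically linear over intervals of order one. With $\omega=\omega_0(0)+\xi$, the functions $J_{-\omega-1}$, $J_{-\omega}$ and $J_{1-\omega}$ are proportional to $-\xi$, $1-\xi$ and $2-\xi$. Therefore
\begin{equation}
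\omega_0(\gamma)-\omega_0(0)\to\frac{2\kappa\gamma^2}{1+\kappa\gamma^2},\qquad
\tau Z(\gamma)\to\frac{1-\kappa\gamma^2}{(1+\kappa\gamma^2)^2}. \label{strong}
\end{equation}
For the isotropic model the bandwidth is $6/7$ of the magnon energy $zJ/2$, whereas the first-order term alone would give $2$. The weight at the top of the band is only $4/49$ of that at the bottom. A suppression of this kind is absent from the first-order treatment of Ref.~\cite{gan}.

Our bounds do not apply to the square lattice. If one nevertheless sets $z=4$ in Eq.~(\ref{strong}), the bandwidth is $12J/7$ and the weight at the minimum is $J/t$. For comparison, the numerical results quoted in Ref.~\cite{gan} are a bandwidth of about $2.2J$ at $J/t=0.4$, and weights $0.213$ and $0.285$ at $J/t=0.2$ and $0.3$.

\section{Conclusion}
\label{sec4}

We have derived an effective Hamiltonian for one hole in the $t-J_z-J_\perp$ model, with an error that vanishes at large coordination number uniformly up to the isotropic point. The quasiparticle is a string built on the exact spin background. To leading order, the whole effect of the spin fluctuations is the factor $(1-\kappa\gamma_{\bf k}^2)^{1/2}$ on its first link. This factor accounts for a bandwidth of order $J$, a minimum on the boundary of the AFBZ, and a strongly momentum-dependent weight.

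Three questions remain open. In zero field we have proved a peak of width at most about $z^{-1/2+\varepsilon}$, but not that it remains a delta function at finite $d$. The dispersion along the boundary of the AFBZ, which selects $(\pi/2,\pi/2)$ on the square lattice, is below our resolution. Finally, a proof for the isotropic model in two dimensions will need other methods, since even its N\'eel order is not accessible to the infrared bounds used here.

\end{document}
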